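# Interval maps, foliar orientations, and taut foliations of hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield verified the L-space conjecture for most of a census of 307,301 hyperbolic rational homology 3-spheres. His proof combines a machine search for certificates with theorems saying what those certificates imply. The central theorem turns an orientation of the edges of a triangulation into a taut foliation, and it rests on Li's theory of laminar branched surfaces. This paper proves it from scratch, with one hypothesis fewer, using elementary facts about homeomorphisms of intervals. The census theorem then follows from the original certificates. The machine computation is neither repeated nor replaced.

## 1. Introduction

### 1.1. The motivating conjecture

The L-space conjecture [BGW, Juh] concerns three properties of an irreducible rational homology 3-sphere $Y$: that $\pi_1(Y)$ is left-orderable, that $Y$ is not an L-space, and that $Y$ has a taut foliation. It predicts that they are equivalent. The third is known to imply the second [OS, Bow, KR].

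### 1.2. Overall results

Dunfield tested the conjecture on an explicit set $\mathcal Y$ of 307,301 hyperbolic rational homology spheres.

**Theorem 1.1** (Dunfield [D]). *Among the manifolds in $\mathcal Y$:*

- *(a) exactly 144,298 are L-spaces, and the other 163,003 are not;*
- *(b) at least 162,341 have taut foliations;*
- *(c) at least 80,236 are orderable, and these are non-L-spaces;*
- *(d) at least 110,940 are not orderable, and these are L-spaces.*

*The conjecture holds for at least 191,089 of them.*

This is a statement about a particular list, and **I do not give a proof of it that is independent of Dunfield's computation.** The numbers come from his archive [Data], which I have not rerun. Section 7 lists what is taken from it.

What I simplify is the passage from the certificates to foliations. This is the entire theoretical content of (b), and it is also used in (a) and (c). The other ingredients of (a) and (c), and the argument for (d), are unchanged.

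### 1.3. Constructing foliations

The following is proved here in full. The terms are defined in Sections 4 and 5.

**Theorem 1.2.**

- *(a) If a triangulation of a closed 3-manifold has a foliar orientation, then the manifold has a taut foliation to which the oriented edges are positively transverse.*
- *(b) If an ideal triangulation of a manifold with torus boundary has a persistently foliar orientation, then every Dehn filling other than the one along the degeneracy slope has a taut foliation.*

This contains all three criteria of [D, §§7–8]. For triangulations with several vertices, [D] also assumes that each vertex is joined to itself by an edge. That assumption is not needed here.

The idea is to foliate each tetrahedron by level sets and choose gluing maps across the faces. Each edge imposes one equation on these maps. Most of the equations can be solved one after another by piecewise linear maps. Those left over ask for a conjugacy between two piecewise linear embeddings of an interval into itself. Such a conjugacy need not exist, since one embedding may have more fixed points than the other. However, a single blow-up of the interval, depending on nothing but slopes, removes the obstruction for all such pairs at once.

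### 1.4. Earlier work

Foliar orientations and their branched surfaces are due to Dunfield, who built on Calegari's local orientations [Cal1]. The proof in [D] invokes Li's theorem that a laminar branched surface fully carries an essential lamination, which occupies [Li, §§2–4]. For Dehn fillings it also uses Li's exclusion of discs of contact. I know of no earlier proof that avoids this theory. Zannad [Zan] gives a different criterion for carrying a lamination.

Several ideas below are borrowed:

- Following outward branch directions until they close up into cycles comes from Li's proof.
- Solving self-referential holonomy equations by infinite concatenation goes back to Gabai [Gab].
- Treating the gluing maps as unknowns is standard; see for example [Zun, §2.3].
- Blowing up leaves and inserting holonomy is the generalized Denjoy construction; see [KR].
- The shuffles of Section 3 are a variant of the generic homeomorphism of the interval; see [AC].

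The step I believe to be new is to let slopes act on the inserted intervals by shuffles. This makes the blow-up compatible with composition, so nothing has to be known about the topology of the leaves.

## 2. Terminology and conventions

All 3-manifolds are oriented. Foliations are co-oriented, with smooth leaves and continuous tangent planes. A foliation is *taut* if every leaf meets a closed transversal. A manifold is *orderable* if its fundamental group is nontrivial and left-orderable. Faces of a triangulation may be identified, so it need not be simplicial.

Maps between intervals are continuous and strictly increasing. The *concatenation* $g*h$ is obtained by placing the domains of $g$ and $h$ end to end, and likewise their ranges. A *PL map* is a map between compact intervals with rational endpoints that has finitely many affine pieces, with rational coefficients and break points.

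## 3. Homeomorphisms of intervals

### 3.1. Shuffles

A *bump* is a homeomorphism of a compact interval to itself with no interior fixed point. It is *positive* or *negative* according to the direction in which it moves points. Bumps of the same sign are conjugate: match two fundamental domains and extend equivariantly.

A homeomorphism $h$ of $[a,b]$ is a *shuffle* if there is a Cantor set $C\subset(a,b)$ with the following properties.

- The map $h$ is the identity on $C$ and on the two end components of $[a,b]\setminus C$.
- On the closure of each remaining component, called a *gap*, $h$ has one of three types: $\mathrm{id}$, or $\mathrm{id}*\beta*\mathrm{id}$ with $\beta$ a positive bump, or the same with $\beta$ a negative bump.
- All three types occur between any two gaps.

**Lemma 3.1.**

- *(a) Any two shuffles are conjugate, and the inverse of a shuffle is a shuffle.*
- *(b) If $h,h'$ are shuffles and $\beta$ is a bump, then $h*\mathrm{id}$, $\mathrm{id}*h$, $h*h'$ and $h*\beta*h'$ are shuffles.*
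- *(c) There is a flow $(\varphi_t)$ on $J=[0,1]$ such that $\varphi_t$ is a shuffle for every $t\neq0$.*

*Proof.* (a) The gaps form a countable dense order without endpoints in which each type is dense. Cantor's back-and-forth argument gives an order isomorphism between the gaps of two shuffles that preserves types. Choose a conjugacy on each gap and on the two end components. This is an increasing bijection between dense sets, so it extends to a homeomorphism, which is a conjugacy by continuity. Inversion only exchanges two of the types.

(b) The first two cases are immediate. In the others, take the union of the two Cantor sets. There is one new gap, and it has an allowed type. Between any two gaps lie two gaps of $h$ or two gaps of $h'$, and hence gaps of every type.

(c) Place a middle-thirds Cantor set in the interior of $J$. On the middle third of each gap of generation $1 \bmod 3$, use a flow of positive bumps. For generation $2\bmod 3$, use a flow of negative bumps. Fix all other points. ∎

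### 3.2. Blowing up

Let $I$ be an interval with rational endpoints. Replace each rational $x\in I$ by two adjacent copies $J_x^-$ and $J_x^+$ of $J$. Omit $J_x^-$ at the left endpoint of $I$, and omit $J_x^+$ at the right endpoint. Giving the copies summable lengths produces a compact interval $\widehat I$. Cutting $I$ at a rational point $x$ corresponds to cutting $\widehat I$ where $J_x^-$ meets $J_x^+$.

A PL map $g$ has a *lift* $\widehat g$. It agrees with $g$ at irrational points, and it sends
$$J_x^\pm\longrightarrow J_{g(x)}^\pm\qquad\text{by}\qquad \varphi_{\log g'(x\pm)},$$
where $g'(x\pm)$ are the one-sided slopes. This is an increasing bijection onto the blow-up of the image of $g$, so it is continuous. The chain rule and the definition give
$$\widehat{g\circ h}=\widehat g\circ\widehat h,\qquad \widehat{g*h}=\widehat g*\widehat h,\qquad \widehat{\mathrm{id}}=\mathrm{id}.\tag{1}$$

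**Lemma 3.2.** *If $g\ne\mathrm{id}$ is a PL homeomorphism of $I$ to itself, then $\widehat g$ is a shuffle.*

*Proof.* The map $g$ is a finite concatenation of identities and PL bumps, with at least one bump. A PL bump on $[x,y]$ has slope different from 1 at both ends. Its lift is therefore a shuffle on $J_x^+$, followed by a bump, followed by a shuffle on $J_y^-$. Now apply Lemma 3.1(b). ∎

**Proposition 3.3.** *Let $f\colon I\to I$ and $f'\colon I'\to I'$ be PL maps that are not onto. Let $c\colon I\to I'$ be a PL homeomorphism with $c(f(I))=f'(I')$. Then there is a homeomorphism $u\colon\widehat I\to\widehat{I'}$ such that*
$$u\circ\widehat f=\widehat{f'}\circ u,\qquad u=\widehat c\ \text{ outside }\widehat f(\widehat I).$$

*Proof.* Put $E=\widehat I\setminus\widehat f(\widehat I)$ and $K=\bigcap_n\widehat f^{\,n}(\widehat I)$, and define $K'$ likewise. The sets $\widehat f^{\,n}(E)$, for $n\geq0$, partition $\widehat I\setminus K$. On the $n$th of them define
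$$u=\widehat{f'}^{\,n}\circ\widehat c\circ\widehat f^{\,-n}.$$
This is an increasing bijection $\widehat I\setminus K\to\widehat{I'}\setminus K'$ satisfying both conditions. It takes the points below $K$ to those below $K'$, and the points above $K$ to those above $K'$. It therefore suffices to conjugate $\widehat f|_K$ to $\widehat{f'}|_{K'}$. I claim that both are shuffles, so that Lemma 3.1(a) finishes the proof.

Let $p\le q$ be the least and greatest fixed points of $f$. They are rational, and $\bigcap_n f^n(I)=[p,q]$. If $p$ is not the left endpoint of $I$, then the iterates of that endpoint increase to $p$ without reaching it. In that case $K$ begins with $J_p^-$, and the slope of $f$ just left of $p$ is less than 1. The same reasoning applies at $q$. Hence
$$K=J_p^-\cup\widehat{[p,q]}\cup J_q^+,$$
where an outer term is omitted when $p$ or $q$ is the corresponding endpoint of $I$.

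Since $f$ is not onto, at least one outer term is present, and $\widehat f$ is a shuffle on each one that is present. The middle term is a point if $p=q$. Otherwise $\widehat f$ is the identity or a shuffle there, by Lemma 3.2. So $\widehat f|_K$ is a shuffle by Lemma 3.1(b), and the same holds for $\widehat{f'}|_{K'}$. ∎

## 4. Foliar orientations

Let $\mathcal T$ be a closed or ideal triangulation. An orientation $\mu$ of its edges is *acyclic* if no face is bounded by a directed cycle. It then orders the vertices of each tetrahedron as $v_0,v_1,v_2,v_3$. In a face $v_iv_jv_k$ with $i<j<k$, the side $v_iv_k$ is *long* and the other two sides are *short*.

A *sink edge* is an edge that is long wherever it occurs in a face. Equivalently, it occurs in tetrahedra only as $v_0v_3$. The *face relation* is the equivalence relation on faces generated by $v_0v_1v_2\sim v_0v_1v_3$ and $v_0v_2v_3\sim v_1v_2v_3$ in every tetrahedron.

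For closed $\mathcal T$, call an acyclic orientation *foliar* if:

- it has no sink edge;
- the directed 1-skeleton is strongly connected;
- the face relation has as many classes as $\mathcal T$ has vertices.

### 4.1. The branched surface

Let $\mu$ be acyclic, and let $N$ be the complement of small open neighbourhoods of the vertices. It is a regular neighbourhood of the dual 2-skeleton, so it is a union of one block for each tetrahedron, face and edge. The following standard models make $N$ the fibred neighbourhood of Dunfield's branched surface.

The block of a tetrahedron is
$$\big([-1,1]^2\times[0,5]\big)\setminus\big(\{x>0,\ 1<z<2\}\cup\{y>0,\ 3<z<4\}\big),$$
fibred by vertical segments. Collapsing the fibres leaves six sheets, dual to the six edges:

| edge | $v_0v_1$ | $v_1v_2$ | $v_2v_3$ | $v_0v_2$ | $v_1v_3$ | $v_0v_3$ |
|---|---|---|---|---|---|---|
| sheet | $x>0$ | $x,y>0$ | $y>0$ | $x<0<y$ | $y<0<x$ | $x,y<0$ |
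| fibre | $[0,1]$ | $[2,3]$ | $[4,5]$ | $[0,3]$ | $[2,5]$ | $[0,5]$ |

Thus the fibre for $v_iv_j$ is $[2i,2j-1]$. The sheets meet along four half-axes, dual to the faces. At the face $v_iv_jv_k$, the fibre of the long side splits as
$$[2i,2k-1]=[2i,2j-1]\cup[2j-1,2j]\cup[2j,2k-1].$$
The outer pieces are the fibres of the short sides. Call the middle piece the *cusp interval*.

The block of a face is the product of an interval with the cross-section transverse to such a half-axis. It joins two tetrahedron blocks and matches these three pieces. The block of an edge $e$ is a product $D_e\times[0,1]$, where $D_e$ is a disc. Its central fibre is $e\cap N$, directed by $\mu$.

The *vertical boundary* of $N$ is swept out by the cusp intervals. The rest of $\partial N$ is *horizontal*. In a tetrahedron block the vertical boundary consists of two rectangles, which join exactly the pairs of faces in the definition of the face relation. So the vertical boundary consists of one annulus for each class of that relation. The fibres point out of $N$ on the horizontal boundary at one side of such an annulus, and into $N$ at the other side.

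### 4.2. Solving the holonomy equations

**Theorem 4.1.** *Suppose $\mu$ is acyclic and has no sink edge. Then $N$ has a foliation transverse to the fibres and tangent to the horizontal boundary. The holonomy around each vertical annulus can be prescribed, independently, to be the identity or a shuffle.*

*Proof.* **The equations.** Foliate each tetrahedron block by the levels of $z$. For each face, choose a *gluing map* $u*w*u'$ between its long fibres in the two adjacent tetrahedra, where $w$ is the part on the cusp interval. Interpolating convexly between levels extends the foliation over the face blocks, with these maps as holonomy.

Suppose that the composite of the gluing maps around an edge $e$ is the identity. Call this the *equation of $e$*. Then $\partial D_e\times[0,1]$ is foliated by circles that are graphs over $\partial D_e$, and convex interpolation fills them in with discs. So it suffices to solve all these equations.

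A *slot* is a face together with one of its two short sides. Each slot $s$ carries one of the maps $u,u'$, which I denote by $u_s$. The *tail* of $s$ is the edge at that short side, and the *head* of $s$ is the edge at the long side of the face. The map $u_s$ appears exactly twice in the equations. It appears once as a whole factor in the equation of its tail, and once inside a concatenation in the equation of its head.

The boundary of a face $v_iv_jv_k$ is $v_iv_j+v_jv_k-v_iv_k$. So right-handed rotations about its two short sides cross it in the same direction, and right-handed rotation about its long side crosses it in the opposite direction. Direct each gluing map the first way. In the equation of $e$, read right-handedly, a short side then contributes $u_s$ and a long side contributes $(u*w*u')^{-1}$.

**The choices.** Take all cusp maps $w$ to be translations. Then, on each vertical annulus where a shuffle is wanted, change one of them to a PL homeomorphism that is not a translation.

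Since no edge is a sink, we can choose for each edge $e$ a slot $s(e)$ with tail $e$. Let $\pi(e)$ be the head of $s(e)$. Take $u_s$ to be affine at all slots that were not chosen. This leaves one unknown $u_{s(e)}$ for each edge. The equation of $e$ involves only this unknown and those of the edges in $\pi^{-1}(e)$.

**Nonperiodic edges.** The map $\pi$ sends a finite set to itself, so its graph consists of cycles with trees feeding into them. Treat the edges outside the cycles in order of decreasing distance from the cycles. When $e$ is reached, its equation contains $u_{s(e)}$ exactly once, and everything else in it is a known PL map. Solve for $u_{s(e)}$. The result is again PL.

**Periodic edges.** Let $e_0,\dots,e_{k-1}$ be a cycle, with $\pi(e_i)=e_{i+1}$ and indices modulo $k$. Let $u_i\colon I_i\to I_i'$ be the unknown at $s(e_i)$. The only periodic edge in $\pi^{-1}(e_{i+1})$ is $e_i$. By the convention on directions, the equation of $e_{i+1}$ therefore reads
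$$u_{i+1}=P\circ(a*u_i)\circ Q\qquad\text{or}\qquad u_{i+1}=P\circ(u_i*a)\circ Q,$$
for known PL homeomorphisms $P,Q,a$ depending on $i$. This includes the case $k=1$.

Write the right side as $\Phi_i(u_i)$. Let $f_i\colon I_i\to I_{i+1}$ and $f_i'\colon I_i'\to I_{i+1}'$ be the restrictions of $Q^{-1}$ and $P$. Neither is onto. We have
$$\Phi_i(u)=f_i'\circ u\circ f_i^{-1}\quad\text{on } f_i(I_i),$$
and $\Phi_i(u)$ does not depend on $u$ elsewhere. The composite $\Phi=\Phi_{k-1}\circ\cdots\circ\Phi_0$ has the same form, with $f=f_{k-1}\circ\cdots\circ f_0$ and $f'=f'_{k-1}\circ\cdots\circ f'_0$. Let $c$ be the value of $\Phi$ on the affine homeomorphism $I_0\to I_0'$. Then $c$ is PL and $c(f(I_0))=f'(I_0')$.

Now blow up all the intervals, and replace every known map by its lift. By (1), the equations already solved remain true. The equations of the cycle reduce to
$$u_0=\widehat{f'}\circ u_0\circ\widehat f^{\,-1}\ \text{ on }\widehat f(\widehat{I_0}),\qquad u_0=\widehat c\ \text{ elsewhere}.$$
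Proposition 3.3 supplies such a $u_0$, and it determines the other $u_i$. Different cycles share no unknowns, so all the equations are now solved.

Finally, identify each $\widehat{[j,j+1]}$ with $[j,j+1]$ to return to the original blocks. The holonomy around a vertical annulus is conjugate to the lift of the composite of its original cusp maps. By (1) and Lemma 3.2, it is the identity or a shuffle, as prescribed. ∎

### 4.3. Proof of Theorem 1.2(a)

By strong connectivity, every vertex has an incoming and an outgoing edge. Each sphere of $\partial N$ thus contains horizontal boundary of both kinds, and hence contains a vertical annulus. There are as many annuli as spheres, so each sphere contains exactly one.

The ball around a vertex is therefore $D^2\times[0,1]$, with vertical boundary $\partial D^2\times[0,1]$. Choose these coordinates so that the edges run straight from the centre to the top and bottom discs. Apply Theorem 4.1 with trivial holonomy on every annulus, and foliate each ball by discs.

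The edges are positively transverse to the resulting foliation, and every leaf meets an edge. By strong connectivity, each edge lies on a directed cycle, which gives a closed transversal. ∎

## 5. Persistently foliar orientations

Let $\mathcal T$ be an ideal triangulation of a manifold $M$ whose boundary is a torus. The complement of $N$ in $M$ is a collar of $\partial M$. An acyclic orientation is *persistently foliar* if it has no sink edge and all the vertical annuli are essential in the torus $\partial N$. Their common slope is the *degeneracy slope*.

*Proof of Theorem 1.2(b).* Fill $M$ along any other slope. The complement of $N$ becomes a solid torus $W$ in which the vertical annuli are not meridional. I will foliate $W$ so that the holonomy around each vertical annulus is a shuffle.

Start with the usual stack of saddles [Cal2, Example 4.22]. The solid torus $W$ is the mapping torus of a rotation of a polygon. The sides of the polygon repeat the pattern $+$, vertical, $-$, vertical, and the rotation preserves these types. Choose an invariant smooth function $\psi$ on the polygon minus its closed $\pm$ sides. Take it to equal $\pm1/\text{distance}$ near those sides and to be strictly monotone on each vertical side.

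The graphs of $\psi+\text{constant}$, together with the horizontal annuli, foliate $W$. The holonomy around each vertical annulus is a bump. The complement of the horizontal annuli fibres over the circle with connected leaves as fibres. Any two points of this complement are therefore joined by a positive transversal.

Next attach a collar $R\times[0,1]$ to each horizontal annulus $R$, and foliate it as the suspension of a shuffle along the core of $R$. This does not change $W$ or its boundary pattern up to homeomorphism. The holonomy around each vertical annulus is now $h*\beta*h'$, with $h,h'$ shuffles and $\beta$ a bump. By Lemma 3.1(b), it is a shuffle.

Foliate $N$ by Theorem 4.1, with a shuffle on every vertical annulus. By Lemma 3.1(a), the two foliations of each annulus have conjugate holonomy. Interpolating in a collar joins them into a foliation of the filled manifold.

Every leaf in $W$ meets $\partial W$, so every leaf meets $N$, and hence meets some fibre $e\cap N$. From the top of this fibre, cross a collar into the stack of saddles. Then follow a positive transversal to the collar below the bottom of the fibre, and cross that collar. This closes the fibre up to a transversal, so the foliation is taut. ∎

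## 6. Foliar orientations and the Euler class

The archived Euler classes were computed by a formula from [D, §9], so we must check it for the foliation just constructed. The argument uses the vector field that points in the branch direction, as in Cigna's more general formula [Cig].

Let $m(e)$ be the number of times the edge $e$ occurs in a tetrahedron as $v_0v_2$ or $v_1v_3$. Orient the dual 2-cell $D_e$ by $\mu$.

**Proposition 6.1.** *The Euler class of the foliation of Theorem 1.2(a) is represented by the cochain $\phi_\mu(D_e)=1-\tfrac12m(e)$.*

*Proof.* Over $N$, projection along the fibres identifies the tangent planes of the foliation with those of the sheets. On each tetrahedron block, take the constant vector field $(-1,-1)$. Along each of the four half-axes it points from the short sheets towards the long sheet. It thus extends over the face blocks with the same property. This gives a nonvanishing section over the dual 1-skeleton, and the obstruction cocycle assigns to $D_e$ the index of this section along $\partial D_e$.

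Round the corners of $D_e$. The table in Section 4.1 shows that the field is transverse to $\partial D_e$, except at one point of each corner of type $v_0v_2$ or $v_1v_3$. At those points its flow line touches $D_e$ from outside. Poincaré's formula gives the index as
$$1+\tfrac12\big(\#\text{internal tangencies}-\#\text{external tangencies}\big)=1-\tfrac12m(e).\qquad∎$$

## 7. Collecting the certificates

### 7.1. Published results used

The deduction of Theorem 1.1 uses the following results, as does [D]. None of them was used in Sections 3–6.

1. A rational homology sphere with a taut foliation is not an L-space [OS, Bow, KR].
2. A rational homology sphere with a taut foliation of zero Euler class is orderable [BH, Theorem 8.1].
3. A closed orientable irreducible 3-manifold is orderable if its group has a nontrivial homomorphism to a left-orderable group [BRW, Theorem 1.1].
4. Let $M$ be a hyperbolic rational homology solid torus with two L-space fillings. Its normalized Turaev torsion has all coefficients in $\{0,1\}$ and determines an explicit set $S$ of slopes. If $S$ is empty, all slopes except the homological longitude give L-spaces. Otherwise the L-space slopes form a closed interval between consecutive elements of $S$ [RR, Proposition 1.4 and Theorem 1.6].
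5. If $A,B\in\mathrm{SL}_2\mathbb C$ generate a nonelementary discrete group, then $|\mathrm{tr}^2A-4|+|\mathrm{tr}[A,B]-2|\ge1$ (Jørgensen's inequality).

### 7.2. Code and data

The following outcomes of finite computations are reported in [D] and archived in [Data]. **I take them as input.**

**(C0)** The 307,301 manifolds are hyperbolic and pairwise distinct.

**(C1)** For 162,341 of them there is either a foliar orientation, or a description as a filling, along a nondegenerate slope, of a manifold with a persistently foliar orientation.

**(C2)** For 32,347 there is a foliar orientation with $\phi_\mu$ a coboundary. For 64,180, interval arithmetic certifies a nontrivial homomorphism to $\widetilde{\mathrm{PSL}_2\mathbb R}$. The union of these lists has 80,236 members.

**(C3)** For 110,940 there is a finite *nonordering tree*, in the style of [CD]. Its root has one outgoing edge. Every other nonterminal vertex has two, labelled by mutually inverse group elements. Each terminal vertex carries a nonempty product $w$ of labels on its path from the root. Interval enclosures of the holonomy representation $\rho$ show that every edge label is nontrivial. They also show that each such $w$ satisfies
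$$|\mathrm{tr}^2\rho(w)-4|+|\mathrm{tr}\,\rho([w,s_i])-2|<1\qquad(i=1,2)$$
for two noncommuting elements $s_1,s_2$.

**(C4)** A finite chain of deductions labels 144,298 manifolds as L-spaces and the rest as non-L-spaces. It uses results 1 and 4, computed torsions, identifications among Dehn fillings, and the foliations asserted by Theorem 1.2. It also uses the L-space status of fillings that are spherical, connected sums of spherical manifolds, or graph manifolds, the last computed by the algorithm of [Han].

**(C5)** The manifolds of (C2) are labelled non-L-spaces, and those of (C3) are labelled L-spaces. The lists (C1) and (C2) have 80,149 members in common. (This last figure is obtained by subtraction from the totals in [D].)

### 7.3. Proof of Theorem 1.1 from (C0)–(C5)

Part (b) is (C1) together with Theorem 1.2. That theorem also justifies the uses of foliations in (C4), which gives (a).

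For (c), apply Proposition 6.1 and result 2 to the first list in (C2). Apply result 3 to the second list, noting that $\widetilde{\mathrm{PSL}_2\mathbb R}$ is left-orderable because it acts faithfully on the line, preserving orientation.

For (d), I repeat Dunfield's argument. Let $w$ be a terminal word in (C3). By Jørgensen's inequality, both groups $\langle w,s_i\rangle$ are elementary. If $w\ne1$, then $s_1$ and $s_2$ both share an axis with $w$, and so they commute, a contradiction. Hence $w=1$.

Now suppose the group had a left order. Reverse it if necessary so that the first label is positive, and follow positive labels to a terminal vertex. This expresses $1$ as a nonempty product of positive elements, which is impossible.

The assertions about L-spaces in (c) and (d) follow from (C5). The 110,940 nonorderable L-spaces have no taut foliation by result 1, so all three properties in the conjecture fail for them. All three hold for the 80,149 manifolds in both (C1) and (C2). The total is 191,089. ∎

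## References

[AC] A. Artigue and G. Cousillas, *Generic homeomorphisms with shadowing of one-dimensional continua*, arXiv:1907.02570.

[Bow] J. Bowden, *Approximating $C^0$-foliations by contact structures*, Geom. Funct. Anal. 26 (2016).

[BGW] S. Boyer, C. Gordon and L. Watson, *On L-spaces and left-orderable fundamental groups*, Math. Ann. 356 (2013).

[BH] S. Boyer and Y. Hu, *Taut foliations in branched cyclic covers and left-orderable groups*, Trans. Amer. Math. Soc. 372 (2019).

[BRW] S. Boyer, D. Rolfsen and B. Wiest, *Orderable 3-manifold groups*, Ann. Inst. Fourier 55 (2005).

[Cal1] D. Calegari, *Foliations transverse to triangulations of 3-manifolds*, Comm. Anal. Geom. 8 (2000).

[Cal2] D. Calegari, *Foliations and the geometry of 3-manifolds*, Oxford University Press, 2007.

[CD] D. Calegari and N. Dunfield, *Laminations and groups of homeomorphisms of the circle*, Invent. Math. 152 (2003).

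[Cig] A. Cigna, *A formula for the Euler class of foliations*, arXiv:2602.14990.

[D] N. Dunfield, *Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds*, arXiv:1904.04628.

[Data] N. Dunfield, code and data accompanying [D], Harvard Dataverse, doi:10.7910/DVN/LCYXPO.

[Gab] D. Gabai, *Taut foliations of 3-manifolds and suspensions of $S^1$*, Ann. Inst. Fourier 42 (1992).

[Han] J. Hanselman, *Bordered Heegaard Floer homology and graph manifolds*, Algebr. Geom. Topol. 16 (2016).

[Juh] A. Juhász, *A survey of Heegaard Floer homology*, in New ideas in low dimensional topology, World Scientific, 2015.

[KR] W. Kazez and R. Roberts, *$C^0$ approximations of foliations*, Geom. Topol. 21 (2017).

[Li] T. Li, *Laminar branched surfaces in 3-manifolds*, Geom. Topol. 6 (2002).

[OS] P. Ozsváth and Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).

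[RR] J. Rasmussen and S. Rasmussen, *Floer simple manifolds and L-space intervals*, Adv. Math. 322 (2017).

[Zan] S. Zannad, *A sufficient condition for a branched surface to fully carry a lamination*, Algebr. Geom. Topol. 7 (2007).

[Zun] J. Zung, *Veering triangulations and transverse foliations*, arXiv:2411.00227.
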